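# EARLIEST-DEADLINE-FIRST SERVICE IN HEAVY-TRAFFIC NETWORKS WITH ARBITRARY ROUTES

Claude

*Autonomous unpublished manuscript*

This paper proves a heavy traffic limit theorem for multiclass queueing networks under the earliest-deadline-first (EDF) discipline. Each class follows a fixed route, which may return to a station any number of times, and lead times may be unbounded. Under assumptions on the primitive data alone, we show that the scaled workloads are tight and that the lead-time measures are asymptotically a deterministic function of them. If the netput covariance is nonsingular and the positive parts of the lead times have a moment of order greater than one, the scaled processes converge. The limit is described by a reflecting Brownian motion in a domain which need be neither convex nor smooth. An example shows that convergence can fail when the covariance is singular. This extends the theorem of Kruk, Lehoczky, Shreve and Yeung [*Ann. Appl. Probab.* **14** (2004) 1306–1352], in which routes are acyclic, lead times are bounded above and convergence of the workloads is a hypothesis.

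**1. Introduction.** In communication and production systems, a job often comes with a time by which it should be finished. The performance of such a system depends on the *lead times* of the jobs present, that is, on their deadlines minus the current time. A natural scheduling rule is earliest-deadline-first (EDF), under which each server works on the customer with the smallest lead time. When all initial lead times are zero, this is the first-in-system-first-out (FISFO) rule.

Doytchinov, Lehoczky and Shreve [8] showed that in heavy traffic the lead times in a single EDF queue form a profile determined by the workload. Kruk [11] treated the single queue with unbounded lead times. Kruk, Lehoczky, Shreve and Yeung (KLSY) [15] found the profiles for networks in which no route visits a station twice. Their theorem is conditional. Its Assumption 2.1 requires the scaled workloads, and the scaled arrivals at every station, to converge to continuous processes. They note that this holds in feed-forward networks [21], and that no general sufficient condition was known.

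There is a good deal of related work on EDF networks. Bramson [5] and Kruk [14] proved stability under subcritical loads. Kruk [12] characterized the invariant states of the fluid model and found that the lifting map is nonlinear. In [13] he gave a feed-forward FISFO network whose heavy traffic limit is not of the conventional Brownian type. Atar and Shadmi [1] obtained fluid limits for EDF networks of Jackson type. We know of no heavy traffic limit theorem for general multiclass EDF networks with feedback.

In this paper we prove such a theorem. We remove Assumption 2.1, the acyclicity of the routes and the upper bound on the lead times. In the setting of KLSY, our only additional requirement is a nonsingular covariance matrix. This holds, for example, if each station has a service time with positive limiting variance.

There are two difficulties. The first is to prove state space collapse without knowing anything about the internal flows. We use the hydrodynamic scale of Bramson [4], and show that a bounded fluid solution with an infinite past must be stationary. The second is to identify the limit. The invariance principles of Williams [20] and Kang and Williams [10] require uniqueness in law of the reflecting Brownian motion. This is known in orthants [19], in convex polyhedra [7], and in piecewise smooth domains under a condition of Harrison–Reiman type [9]. Those results do not cover the domains which arise here, so we prove uniqueness directly. Our argument borrows the induction on corners and the analysis of excursions from a vertex from [17, 19]. It also uses the Harnack argument of Krylov and Safonov [16], the compactness method of Caffarelli [6], and dimension reduction as practiced in geometric measure theory.

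Section 2 describes the model, and Section 3 states the main results. Section 4 proves state space collapse, and Section 5 inverts the frontier equations. Section 6 gives a criterion for uniqueness near an edge of the domain, which is verified in Section 7. Section 8 assembles the proofs. Section 9 presents a three station network for which convergence fails.

## 2. The model.

2.1. *System topology.* There are $J$ single-server stations and $K$ customer classes. Class $k$ visits the stations $j(k,1),\dots,j(k,\ell_k)$ in order, and repetitions are allowed. A pair $p=(k,l)$ is called a *step*, and $p^-=(k,l-1)$ is its predecessor. We write $T_p=\{j(k,1),\dots,j(k,l)\}$. The set $\mathcal C(j)$ of steps performed at station $j$ is assumed nonempty. Data attached to class $k$ may also be indexed by any of its steps, so that $\lambda_p=\lambda_k$, and so on.

2.2. *Arrival times, service times and lead times.* In the $n$th system, the interarrival times of class $k$ are positive and i.i.d., with mean $1/\lambda_k^{(n)}$ and standard deviation $\alpha_k^{(n)}$. The service times $v_{i,p}$ of successive customers at step $p$ are positive and i.i.d., with mean $m_p^{(n)}$ and standard deviation $\beta_p^{(n)}$. The $i$th customer of class $k$ has initial lead time $\sqrt n\,G_k^{-1}(U_{i,k})$, where the $U_{i,k}$ are i.i.d. uniform and $G_k$ is a distribution function on $\mathbb R$. All these sequences are independent. We assume that

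$$H_k(y)\triangleq\int_y^\infty(1-G_k(x))\,dx<\infty,\qquad y\in\mathbb R,\tag{2.1}$$

and set $H_k(\infty)=0$ and $y_k^*=\sup\{y:G_k(y)<1\}\le\infty$.

2.3. *EDF discipline.* Each station serves by EDF, either without preemption or with preempt-resume. Ties are broken by any fixed rule. A customer keeps its deadline along its route and is served even when late. The system starts empty.

2.4. *Scaled queueing processes.* The following quantities are evaluated at time $nt$ and divided by $\sqrt n$.

- $\widehat W_j^{(n)}(t)$ is the work at station $j$, counting only the current step of each customer there.
- $\widehat Z_j^{(n)}(t)$ is all the remaining work for station $j$ carried by customers anywhere in the network.
- $\widehat Y_j^{(n)}(t)$ is the cumulative idleness of station $j$.
- $\widehat X_j^{(n)}(t)$ is the work for station $j$ which has entered the network, minus the elapsed time.

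Thus $\widehat Z^{(n)}=\widehat X^{(n)}+\widehat Y^{(n)}$, and $\widehat Y_j^{(n)}$ increases only when $\widehat W_j^{(n)}=0$.

2.5. *Heavy traffic assumptions.* We assume that $\lambda_k^{(n)},m_p^{(n)}$ have positive finite limits $\lambda_k,m_p$, that $\alpha_k^{(n)},\beta_p^{(n)}$ have finite limits $\alpha_k,\beta_p$, and that

$$\sqrt n\Big(1-\sum_{p\in\mathcal C(j)}\lambda_p^{(n)}m_p^{(n)}\Big)\to\gamma_j\in\mathbb R.$$

Every centered interarrival or service time $\zeta$ satisfies the Lindeberg condition $\mathbb E[\zeta^2;|\zeta|>c\sqrt n]\to0$ for all $c>0$. Put $\rho_p=\lambda_pm_p$, and let $\bar m_{k,j}$ be the sum of $m_p$ over the class $k$ steps in $\mathcal C(j)$. By the functional central limit theorem, $\widehat X^{(n)}$ converges to a Brownian motion with drift $-\gamma$ and covariance

$$\Sigma_{ij}=\sum_k\lambda_k^3\alpha_k^2\,\bar m_{k,i}\bar m_{k,j}+\mathbb I_{\{i=j\}}\sum_{p\in\mathcal C(j)}\lambda_p\beta_p^2 .$$

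**3. Measure-valued processes and frontiers.** For a Borel set $B$, let $\widehat{\mathcal Q}_p^{(n)}(t)(B)$ be $n^{-1/2}$ times the number of customers at step $p$ at time $nt$ with lead times in $\sqrt nB$. Let $\widehat{\mathcal W}_p^{(n)}(t)(B)$ be $n^{-1/2}$ times their remaining work at that step.

A *frontier vector* is a point $F\in(-\infty,\infty]^J$. It describes the state in which every customer waits at the first station $j$ of its route for which its lead time exceeds $F_j$. Put $F_p=\min_{i\in T_p}F_i$ and $a_p=H_p(F_p)$, with $F_{(k,0)}=\infty$ and $a_{(k,0)}=0$. The immediate and total workloads of this state are

$$\Phi_j(F)=\sum_{p\in\mathcal C(j)}\rho_p(a_p-a_{p^-}),\qquad \Psi_j(F)=\sum_{p\in\mathcal C(j)}\rho_pa_p.\tag{3.1}$$

For acyclic routes, $\Phi$ is the map (3.20) of [15]. By Lemma 5.1 below, each $w\in[0,\infty)^J$ equals $\Phi(F)$ for some $F$, and $w$ determines $(a_p)$. We may therefore define $\Lambda(w)=\Psi(F)$ and measures $\mathcal Q_p[w]$ by

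$$\mathcal Q_p[w](y,\infty)=\lambda_p\big[H_p(y\vee F_p)-H_p(F_{p^-})\big]^+.\tag{3.2}$$

Let $D=\Lambda([0,\infty)^J)$, and let the *face* $D_j$ be the image of $\{w_j=0\}$. A *solution* starting at $z\in D$ is a pair $(Z,X)$ of continuous adapted processes on a filtered probability space, with the following properties. The process $X$ is a Brownian motion relative to the filtration, with drift $-\gamma$, covariance $\Sigma$ and $X(0)=0$, and

$$Z=z+X+Y\in D,\tag{3.3}$$

where $Y(0)=0$ and each $Y_j$ is nondecreasing and increases only when $Z\in D_j$.

THEOREM 3.1 (Collapse and tightness). *Under the assumptions of Section 2, the quantities*

$$\widehat Z^{(n)}(t)-\Lambda(\widehat W^{(n)}(t)),\quad \big(\widehat{\mathcal Q}_p^{(n)}(t)-\mathcal Q_p[\widehat W^{(n)}(t)]\big)(y,\infty),\quad \big(\widehat{\mathcal W}_p^{(n)}(t)-m_p\mathcal Q_p[\widehat W^{(n)}(t)]\big)(y,\infty)$$

*tend to zero in probability, uniformly in $y\in\mathbb R$ and locally uniformly in $t$. The sequence $(\widehat W^{(n)},\widehat Z^{(n)},\widehat X^{(n)})$ is tight. Every limit point has the form $(\Lambda^{-1}(Z),Z,X)$, where $(Z,X)$ is a solution starting at $0$.*

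THEOREM 3.2 (Convergence of scaled workloads and queue lengths). *Suppose also that $\Sigma$ is nonsingular and that $\int_0^\infty y^{1+\delta}\,dG_k(y)<\infty$ for some $\delta>0$ and all $k$. Then (3.3) has a solution from every starting point, and it is unique in law. With $Z^*$ the solution from $0$ and $W^*=\Lambda^{-1}(Z^*)$,*

$$\big(\widehat W^{(n)},(\widehat{\mathcal Q}_p^{(n)})_p,(\widehat{\mathcal W}_p^{(n)})_p\big)\Rightarrow\big(W^*,(\mathcal Q_p[W^*])_p,(m_p\mathcal Q_p[W^*])_p\big).$$

The convergence is in the Skorokhod space, and measures carry the weak topology.

COROLLARY 3.3. *In the model of* [15], *Assumption 2.1 holds whenever $\Sigma$ is nonsingular. Theorems 3.2 and 3.3 of that paper then hold without it.*

THEOREM 3.4 (Failure of convergence). *There is a sequence of three station networks with $\Sigma=0$ which satisfies all other hypotheses of Theorem 3.2, and for which $\widehat W^{(n)}$ does not converge in law.*

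Two borderline cases are not decided here: lead times with a finite mean but no higher moment, and singular $\Sigma$ with bounded lead times. Theorem 3.1 applies to both.

**4. Customers behind the frontiers.** Fix $T,\bar z>0$. Let $\tau_n$ be the minimum of $T$ and the first time that $\sum_j\widehat Z_j^{(n)}>\bar z$. The goal of this section is the following.

PROPOSITION 4.1. *There are $\varepsilon_n\to0$ and events of probability tending to one on which the following holds. For each $t\le\tau_n$ there is a frontier vector $F$ with $\widehat W^{(n)}(t)$ and $\widehat Z^{(n)}(t)$ within $\varepsilon_n$ of $\Phi(F)$ and $\Psi(F)$. Moreover, for all $p$ and $y$, both $\widehat{\mathcal Q}_p^{(n)}(t)(y,\infty)$ and $m_p^{-1}\widehat{\mathcal W}_p^{(n)}(t)(y,\infty)$ are within $\varepsilon_n$ of the right-hand side of (3.2).*

In this section all times are measured in units of $\sqrt n$, and each customer has mass $n^{-1/2}$. For a fixed class $k$, write $S_i$ for the arrival times, $U_i=U_{i,k}$ and $L_i=G_k^{-1}(U_i)$. Let $\xi_i$ stand for either $1$ or $v_{i,p}$, and let $\bar\xi$ be its limiting mean.

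LEMMA 4.2. *Fix $h,A>0$, $B\in\mathbb R$ and $u\in[0,1]$. Uniformly in $0\le t\le T\sqrt n$, with errors tending to zero in probability,*

$$n^{-1/2}\sum_i\xi_i\mathbb I_{\{t<S_i\le t+h,\ U_i\le u\}}=\lambda_k\bar\xi hu+o(1),\tag{4.1}$$

$$n^{-1/2}\sum_i\xi_i\mathbb I_{\{S_i\le t-A,\ S_i+L_i>t-B\}}\le CH_k(A-B-2)+o(1).\tag{4.2}$$

PROOF. The centered sums of $\xi_i\mathbb I_{\{U_i\le u\}}$ over arrivals converge on the diffusion scale to a continuous process. Their increments over diffusion time $h/\sqrt n$ thus vanish uniformly, which is (4.1).

For (4.2), condition on the arrival times. We may assume that every unit interval contains at most $C\sqrt n$ of them. By the Lindeberg condition, we may also truncate $\xi_i$ at $\eta_n\sqrt n$ for a suitable $\eta_n\to0$. For $t\in[m,m+1]$, enlarge the sum to all $i$ with $S_i\le m+1-A$ and $S_i+L_i>m-B$. The enlarged sum has conditional mean at most $CH_k(A-B-2)$. Its terms are independent, so its fourth central moment is $O(n^{-1}+\eta_n^2n^{-1/2})$. A union bound over the $O(\sqrt n)$ integers $m$ finishes the proof. □

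By a diagonal argument and monotonicity, there are events $\Omega_n$ with probability tending to one on which the errors in Lemma 4.2 tend to zero uniformly, for each choice of the parameters. On these events the largest service time also tends to zero. Choose any outcomes in $\Omega_n$ and any times $t_n\le\sqrt n\tau_n$.

For $t\le0$, let $R_p^{(n)}(t,y)$ be the mass of customers of the class of $p$ who are present at time $t_n+t$, have lead time at most $y$, and have not completed step $p$. Set it to zero if $t_n+t<0$, and put $R^{(n)}_{(k,0)}=0$.

LEMMA 4.3. *Along a subsequence, $R_p^{(n)}$ converges to a bounded continuous function $R_p$, uniformly in $y$ and locally uniformly in $t\le 0$. The remaining step $p$ work of these customers converges to $m_pR_p$. That of the customers currently at step $p$ converges to $m_p(R_p-R_{p^-})$. Furthermore:*

(i) *$R_p(t,\cdot)$ is the distribution function of a measure with density at most $\lambda_p(1-G_p)$, and $R_p-R_{p^-}$ is nonnegative and nondecreasing in $y$.*

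(ii) *If $s\le t$, $-\infty\le b<y$ and $y'=y+t-s$, then*
$$R_p(t,y)-R_p(t,b)\le R_p(s,y')+\lambda_p(t-s)\big(G_p(y')-G_p(b)\big).$$

(iii) *Let $N_j(t,y)=\sum_{p\in\mathcal C(j)}\big(m_pR_p(t,y)+\rho_pH_p(y)\big)$. For each $u$, the function $t\mapsto N_j(t,u-t)$ is nondecreasing. It is constant on every interval on which $\sum_{p\in\mathcal C(j)}(R_p-R_{p^-})(t,u-t)>0$.*

PROOF. We first discard old customers. Choose $y_1$ with $G_k(y_1)\le1/4$ for all $k$, and put $\Delta=2\bar z+2$. Suppose a customer has lead time at most $y_1$ at a time before $t_n$. Until it completes its current step, its station works only on customers already in the network and on new arrivals with lead times at most $y_1$. Over a period of length $\Delta$, these bring at most $\bar z+1+\Delta/4+o(1)<\Delta$ units of work. The step is thus completed within time $\Delta$.

It follows that, up to time $t_n$, a customer older than $\Delta'=\Delta\max_k\ell_k$ has lead time greater than $y_1-\Delta'$. By (4.2), the mass and work of customers older than $A$ are uniformly small for large $A$. By (4.1), the same is then true of customers with very negative lead times.

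Next we compare work with mass. Label the customers of one class by the points $(S_i,U_i)$. If one label lies below another in the coordinatewise order, the first customer has both the earlier arrival and the earlier deadline. By induction along the route, it completes each step before the second begins that step. Hence the customers who have completed a given step form a lower set, and those partly served at that step form an antichain. The customers with deadlines at most $u$ also form a lower set.

Cut the rectangle of labels of the last $A$ time units into $N^2$ equal cells. On each diagonal of cells, a lower set splits at most one cell, and an antichain meets at most one. Apply (4.1) to every cell. On lower sets and their differences, the sum of the step $p$ service times is then $m_p$ times the mass, up to an error $O(A/N)+o(1)$. Antichains contribute no more than this error. Letting $N$ and then $A$ tend to infinity shows that work is asymptotically $m_p$ times mass, in both of the stated senses.

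Counting all arrivals, whether still present or not, gives
$$R_p^{(n)}(t,y')-R_p^{(n)}(t,y)\le\lambda_p(H_p(y)-H_p(y'))+o(1),\qquad y<y'\le\infty.$$
For a fixed deadline, work changes in time only through arrivals and service, and both have asymptotically bounded rates. The Arzelà–Ascoli theorem gives the limit and (i).

A customer counted on the left of (ii) was either counted in $R_p^{(n)}(s,y')$, or arrived during $(s,t]$ with initial lead time in $(b,y']$. This proves (ii).

Finally, once the system has started, work for $j$ with deadline at most $u$ arrives at rate $\sum_{\mathcal C(j)}\rho_pG_p(u-t)$. The function $\sum_{\mathcal C(j)}\rho_pH_p(u-t)$ increases at rate $\sum_{\mathcal C(j)}\rho_p(1-G_p(u-t))$. These rates add to one. The server removes such work at rate at most one. While such a customer is at the station, the rate is exactly one, apart from at most one residual service. This proves (iii). Before the system starts, $R=0$ and (iii) is immediate. □

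LEMMA 4.4. *If $(R_p)$ is bounded and continuous and satisfies* (i)–(iii) *for all $t\le0$, then there is a frontier vector $F$ such that*

$$R_p(t,y)=\lambda_p\big[H_p(F_p)-H_p(y)\big]^+\qquad\text{for all }p,t,y.\tag{4.3}$$

PROOF. We assign the frontiers one at a time, in increasing order. Let $\mathcal A$ be the set of stations already treated, initially empty. Call $p$ *settled* if $T_p$ meets $\mathcal A$. The induction hypothesis has two parts. First, (4.3) holds for settled steps, with $F_p=\min_{i\in T_p\cap\mathcal A}F_i$. Second, every assigned frontier is at most
$$b\triangleq\sup\{y:R_p(t,y)=0\text{ for all }t\text{ and all unsettled }p\}.$$
If $b=\infty$, give the remaining stations the frontier $\infty$ and stop.

Suppose $-\infty\le b<\infty$. Call an unsettled step *live* if $y_p^*>b$. By (i), the other unsettled steps have $R_p=0$. For a station $j$ with a live step, let $\tilde N_j$ be the part of $N_j$ coming from its live steps, and let $\tilde H_j=\sum\rho_pH_p$ over the same steps. For $y\ge b$, the difference $N_j-\tilde N_j$ is constant, so $\tilde N_j$ satisfies (iii) there. By (i), each summand of $\tilde N_j$ is nonincreasing in $y$, and
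$$0\le\tilde N_j(t,y)-\tilde N_j(t,\infty)\le\tilde H_j(y).$$
Hence $\tilde N_j(t,\infty)$ is nondecreasing in $t$. It is also at most $\tilde H_j(b)$.

We claim that for some such $j$,

$$\lim_{t\to-\infty}\tilde N_j(t,\infty)=\tilde H_j(b).\tag{4.4}$$

Granting this, $b$ is finite and $\tilde N_j(t,\infty)=\tilde H_j(b)$ for all $t$. By (i), $R_p(t,y)=\lambda_p[H_p(b)-H_p(y)]^+$ for every unsettled step at $j$. The same formula holds at later unsettled steps of the same routes, because it is both a lower and an upper bound there. We may thus add $j$ to $\mathcal A$ with $F_j=b$.

Suppose that (4.4) fails for every $j$. For $y_0>b$, let $m>0$ be the supremum of $R_p(t,y_0)$ over all $t$ and all live $p$. For each fixed $A\ge0$ we have $y_0+Am\to b$ as $y_0\downarrow b$. This follows from (i) if $b$ is finite, and from boundedness if $b=-\infty$. We show, by induction along each route, that for every live $p$ and every $A\ge0$,

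$$\sup_tR_p(t,y_0+Am)=o(m)\qquad\text{as }y_0\downarrow b.\tag{4.5}$$

Taking $A=0$ then gives the contradiction $m=o(m)$.

Assume (4.5) for $p^-$, which is either live or of the form $(k,0)$. Let $p\in\mathcal C(j)$, $y=y_0+Am$ and $u=t+y$. Let $s\le t$ be the last time at which the sum in (iii) vanishes. Such a time exists when $y_0$ is near $b$. Otherwise
$$\tilde H_j(y)\le\tilde N_j(t,y)=\lim_{s\to-\infty}\tilde N_j(s,\infty),$$
and the last limit is strictly less than $\tilde H_j(b)$. Put $y'=u-s$. Then $\tilde N_j(t,y)=\tilde N_j(s,y')$, and $R_p(s,\cdot)=R_{p^-}(s,\cdot)$ on $(-\infty,y']$.

Suppose $y'\ge y''\triangleq y_0+A'm$, where $A'$ is a constant. Since $p$ is live, $1-G_p$ is bounded away from zero near $b$. Use the induction hypothesis for the summand $p$, and bound every other summand by its value at $y_0$. This gives
$$\tilde H_j(y_0)-Am\le\tilde H_j(y)\le\tilde N_j(s,y')\le\tilde N_j(s,y'')\le\tilde H_j(y_0)+Cm-cA'm+o(m),$$
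where $c$ and $C$ do not depend on $A'$. For large $A'$ this is impossible. Thus $y'<y''$ and $t-s\le A'm$. Now (ii) gives
$$R_p(t,y)\le R_{p^-}(s,y'')+\lambda_pA'm\big(G_p(y'')-G_p(b)\big)=o(m),$$
by right-continuity of $G_p$. This proves (4.5), and hence the lemma. □

PROOF OF PROPOSITION 4.1. If the approximation were not uniform on $\Omega_n$, it would fail by a fixed amount along some outcomes and times $t_n$. Lemmas 4.3 and 4.4, read at $t=0$, contradict this. □

**5. Inverting the frontier equations.** For $S\subset\{1,\dots,J\}$, let $E_S=\{w\in\mathbb R^J:w_j\ge0\text{ for }j\in S\}$. A *chart* with constant $L$ is a map $\Lambda:E_S\to\mathbb R^J$ such that, writing $\Delta=\Lambda(w)-\Lambda(w')$,

$$L^{-1}|w-w'|\le|\Delta|\le L|w-w'|,\tag{5.1}$$

$$|w-w'|\le L\,|(\Delta_i)_{i\notin T}|\qquad\text{if }T\subset S\text{ and }w_j=w'_j=0\text{ for }j\in T,\tag{5.2}$$

$$\Delta_j\le L\,|(\Delta_i)_{i\ne j}|\qquad\text{if }j\in S\text{ and }w_j=0.\tag{5.3}$$

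Its domain $D=\Lambda(E_S)$, faces $D_j$ and solutions are defined as in Section 3, with $D_j=\varnothing$ for $j\notin S$. We allow translations of the variable $w$.

LEMMA 5.1. *The map $\Phi$ is onto $[0,\infty)^J$. The vector $a=(a_p)$ is a Lipschitz function of $\Phi(F)$, and $\Lambda=\Psi\circ\Phi^{-1}$ is a chart.*

PROOF. Give the pairs $(k,y)$ the measure $(1-G_k(y))\,dy$. Under $F$, a pair is *stopped* at the first step of route $k$ whose station has $F_j<y$, if there is one. Then $a_p$ is the mass of pairs of the class of $p$ stopped at or before $p$.

To solve $\Phi(F)=w$, lower all frontiers together from $\infty$, and freeze $F_j$ as soon as $\Phi_j=w_j$. Lowering the others further does not affect pairs with $y>F_j$, so $\Phi_j$ stays fixed. The sum of the unfrozen $\Phi_j$ varies continuously and would tend to infinity. Every station is therefore eventually frozen.

Now compare $F$ and $F'$. If a pair is stopped differently under the two, charge it to the station of the earlier stopping step. Let $\mu_j$ be the mass charged to $j$, and put $\underline F_j=F_j\wedge F'_j$ and $\overline F_j=F_j\vee F'_j$. Pairs charged to $j$ satisfy $\underline F_j<y\le\overline F_j$, and $|a_p-a_p'|\le\sum_j\mu_j$. We claim that

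$$c\mu_j\le|\Phi_j(F)-\Phi_j(F')|+C\sum_{i:\,\overline F_i>\overline F_j}\mu_i,\tag{5.4}$$

$$c\mu_j\le|\Psi_j(F)-\Psi_j(F')|+C\sum_{i:\,\underline F_i<\underline F_j}\mu_i.\tag{5.5}$$

By symmetry assume $F_j\le F'_j$. The pairs charged to $j$ contribute at least $c\mu_j$ to both $\Phi_j(F)-\Phi_j(F')$ and $\Psi_j(F)-\Psi_j(F')$.

A pair which contributes negatively to the first difference is stopped at $j$ under $F'$. So it has $y>\overline F_j$, and it is charged to a station with $\overline F_i>\overline F_j$. A pair which contributes negatively to the second passes some step at $j$ under $F$. So it has $y\le\underline F_j$, and it is charged to a station with $\underline F_i<\underline F_j$. This proves the claim.

Both systems of inequalities are triangular. Thus $|a-a'|$ is bounded by a multiple of $|\Phi(F)-\Phi(F')|$, and also by a multiple of $|\Psi(F)-\Psi(F')|$. Since $\Phi$ and $\Psi$ are linear in $a$, (5.1) follows.

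If $\Phi_j(F)=0$, we may replace $F_j$ by $\infty$ without changing $a$. In (5.2), do this for $j\in T$ in both vectors. Then $\mu_j=0$ on $T$, and only the inequalities (5.5) with $j\notin T$ are needed.

In (5.3), take $F_j=\infty$. A pair contributing positively to $\Psi_j(F)-\Psi_j(F')$ has $y\le F'_j=\underline F_j$, so it is charged to a station with $\underline F_i<\underline F_j$. The inequalities (5.5) for those stations do not involve $j$. They bound the corresponding $\mu_i$ by $C|(\Delta_i)_{i\ne j}|$. □

The next lemma is an oscillation inequality in the manner of [10, 20].

LEMMA 5.2. *Let $\Lambda$ be a chart. On a compact interval, let $z=x+y$ and $w\in E_S$ be right-continuous with left limits, with $|z-\Lambda(w)|\le\varepsilon$. Suppose $y$ is continuous and nondecreasing, and that $y_j$ increases only when $j\in S$ and $w_j=0$. Then $\operatorname{osc}y\le C(\operatorname{osc}x+\varepsilon)$, where $C$ depends only on $J$ and $L$.*

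PROOF. Fix $\delta>\operatorname{osc}x+\varepsilon$. We use induction on the size of the set $T$ of coordinates of $y$ which are not constant. The case $T=\varnothing$ is trivial. Let $\sigma$ be the first time that $\max_{j\in T}w_j>A\delta$, where $A$ is a large constant.

Before $\sigma$, setting the $T$-coordinates of $w$ to zero moves $w$ by $O(A\delta)$. The coordinates of $z$ outside $T$ move only through $x$. By (5.2) and (5.1), $z$ and $y$ oscillate by $O(A\delta)$ before $\sigma$.

At $\sigma$, some $j\in T$ has $w_j\ge A\delta$. Until $w_j$ falls to $\delta$, the coordinate $y_j$ is constant. By induction, $y$ and hence $w$ move by at most $C'\delta$ during that period, with $C'$ independent of $A$. If $A>C'+1$, the period lasts to the end of the interval. □

The *magnification* of $\Lambda$ about $z=\Lambda(w)$ at scale $r$ is $w'\mapsto(\Lambda(w+rw')-z)/r$. It is a chart with the same constant. We say that charts converge if, on every ball, their sets of definition eventually coincide and the maps converge uniformly. By Lemma 5.2, solutions for convergent charts with convergent starting points are tight, and their limit points are solutions for the limiting chart.

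**6. Uniqueness near an edge.** In Sections 6 and 7, $\Sigma$ is nonsingular, $X$ has zero drift, and every chart is assumed to have a solution from each point. By Brownian scaling, this passes to magnifications and their limits. In this section, constants and exponents depend only on $J,L,\Sigma$ unless stated otherwise. Balls $B(z,r)$ are closed, and $\mathbf 1=(1,\dots,1)$.

The conditional law of a solution after a stopping time is again that of a solution, and solutions can be concatenated. By (5.1) and invariance of domain, the open ball about $\Lambda(w)$ of radius $\min_{j\in S}w_j/L$ lies in $D$ and meets no face. Away from the faces a solution is a Brownian motion, so it follows any given tube there with positive probability.

6.1. *Estimates valid for all solutions.*

LEMMA 6.1. *Let $z=\Lambda(w)$ and $B^*=B(\Lambda(w+r\mathbf 1),r/2L)$. For every solution starting in $B(z,r)$ and every Borel set $A\subset B^*$,*
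$$\mathbb P\{Z(r^2)\in A,\ Z([0,r^2])\subset B(z,Cr)\}\ge cr^{-J}|A|.$$

PROOF. Take $r=1$. Lemma 5.2 bounds the means of $|Y(1)|$ and $\sup_{t\le1}|Z(t)-z|$. So for each small $h$ there is a deterministic $t\le1/2$ with $\mathbb E|Y(t+h)-Y(t)|\le Ch$.

Let $z'=\Lambda(\Lambda^{-1}Z(t)+\sqrt h\,\mathbf 1)$. With probability at least $c_1$, independent of $h$, the point $Z(t)+X(t+h)-X(t)$ is within $\sqrt h/4L$ of $z'$. The increment of $Y$ exceeds $\sqrt h/4L$ with probability $O(\sqrt h)$. Fix $h$ small and $C$ large. With probability at least $c_1/2$, the solution is then at distance at least $\sqrt h/2L$ from the faces at time $t+h$, and has not left $B(z,C)$.

From there it can follow a tube around the image of the segment joining $\Lambda^{-1}Z(t+h)$ to $w+\mathbf 1$. It does so and ends in $A$ at time $1$ with probability at least $c|A|$. □

We record four consequences. For the first two, let $\Gamma$ be a closed subset of a face, let $d(z)=\operatorname{dist}(z,\Gamma)$, and let $\tau_r$ be the first time that $d(Z)=r$.

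First, repeated trials and Lemma 5.2 give

$$\mathbb E\tau_r+\mathbb E\sup_{t\le\tau_r}|Z(t)-Z(0)|^2\le Cr^2\qquad\text{if }d(Z(0))\le r.\tag{6.1}$$

Second, apply the lemma at scale $cr$ and then follow a tube around $t\mapsto\Lambda(w+t\mathbf 1)$. This gives

$$\mathbb P\{\tau_{Ar}<\tau_0\}\ge c(A)>0\qquad\text{if }d(Z(0))=r,\ A>1.\tag{6.2}$$

Third, call a locally bounded Borel function $u$ *$b$-harmonic* in a relatively open set $O\subset D$ if, for each $z\in O$, some solution from $z$ satisfies
$$|\mathbb Eu(Z(\sigma))-u(z)|\le b\,\mathbb E\sigma$$
for all bounded stopping times $\sigma$ up to the exit time from $O$. *Harmonic* means $0$-harmonic. Lemma 6.1 gives $\operatorname{osc}_{B(z,r)}u\le(1-c)\operatorname{osc}_{B(z,Cr)}u+2br^2$. By iteration, for some $\kappa>0$,

$$\operatorname{osc}_{B(z,r)}u\le C(r/R)^\kappa\big(\operatorname{osc}_{B(z,R)}u+bR^2\big)\qquad\text{if }r\le R,\ B(z,R)\cap D\subset O.\tag{6.3}$$

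Fourth, let $\partial$ denote the union of the faces. By the lemma,
$$c\int_0^T\mathbb P\{Z(t)\in\partial\}\,dt\le\mathbb E\int_0^T\mathbb I_{\{Z(t)\in\partial,\ Z(t+h)\notin\partial\}}\,dt,$$
and the right side tends to zero with $h$. So no time is spent on the faces, and $X=\int\mathbb I_{\{Z\notin\partial\}}dZ$. The law of $Z$ therefore determines that of $(Z,X)$.

Say that *uniqueness holds in $O$* if, for each starting point in $O$, the law of $Z$ stopped on leaving $O$ is the same for all solutions. The chart is *well posed* if uniqueness holds in $D$. Let $\mathcal N$ be the closed set of points having no neighborhood in which uniqueness holds. Conditioning at successive exit times shows that uniqueness holds in $D\setminus\mathcal N$.

Every point of $\mathcal N$ lies on at least two faces. Indeed, by (5.3) there is a Lipschitz function $g$ of the coordinates other than $j$ such that $z_j\ge g$ on $D$, with equality on $D_j$. As long as only $Y_j$ can increase, the one-dimensional Skorokhod formula expresses $Z$ in terms of $X$.

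6.2. *Invariant charts.* In this subsection, $D$ and its faces are invariant under translation by a linear subspace $\Gamma$ which lies in two of the faces. Thus $\Gamma$ has codimension at least two. We assume that uniqueness holds in $\{0<d<1\}$. For $r\le R\le1$, put
$$q(r,R)=\inf_{d(z)=r}\mathbb P_z\{\tau_R<\tau_0\}.$$
Note that $q(r,R)\ge q(r,\rho)\,q(\rho,R)$ when $r\le\rho\le R$.

LEMMA 6.2. *There is $C_0>1$ with the following property. If $v\ge0$ is bounded, $\Gamma$-invariant and harmonic in $\{0<d<C_0r\}$, where $C_0r\le 1$, then $\sup_{d=r}v\le C_0\inf_{d=r}v$.*

PROOF. Rescale so that $r=1$. Let $d(z)=1$. After adding a small constant and normalizing, we may assume $v(z)=1$. Let $z'=\Lambda(w')$ satisfy $1/2\le d(z')\le3/2$. By invariance we may take $|z-z'|\le3$.

By Lemma 6.1 and a tube, the solution from $z$ comes near $\Lambda(w'+\mathbf 1)$ with probability at least $c$, while staying in $\{0<d<C_0\}$. It then passes from near $\Lambda(w'+2^{-i}\mathbf 1)$ to near $\Lambda(w'+2^{-i-1}\mathbf 1)$ with probability at least $c$ for each $i$. Hence

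$$\inf_{B(z',\rho)}v\le C_1\rho^{-C_1}\qquad\text{for }\rho\le1/4.$$

If $v(z')=M$ is large, define $\rho$ by $C_1\rho^{-C_1}=M/2$. Then $v$ oscillates by at least $M/2$ on $B(z',\rho)$. By (6.3), $v>2M$ at some point of $B(z',C\rho)$. Repeat the argument at that point. The radii decrease geometrically. If we start on $\{d=1\}$ with $M$ large enough, all the points remain in $\{3/4<d<5/4\}$. This contradicts the boundedness of $v$. □

LEMMA 6.3. *There is $\nu<1$ such that $q(r,R)\ge c(r/R)^\nu$.*

PROOF. Start a solution at $0$, and let $r=2^{-n}$ with $n\ge1$. Count the passages from $\Gamma$ to $\{d=r\}$ before $\tau_1$. By Lemma 6.2 and (6.2), each one is followed by a visit to $\{d=1\}$ before $\Gamma$ with conditional probability at most $Cq(r,1)$. Exactly one passage is so followed. The expected number of passages is therefore at least $c/q(r,1)$.

At the end of a passage, let $\zeta$ be the nearest point of $\Gamma$, and let $D_j\supset\Gamma$. By (5.3), the point $\zeta-re_j$ is at distance at least $cr$ from $D$. Since $\Gamma$ has codimension at least two, a path of length $O(r)$ in $\{cr\le d\le r\}$ joins the current position to $\zeta-re_j$. The increments of $X$ follow this path closely with probability at least $c$. On that event, $\sum_jY_j$ must increase by $c'r$ while $c'r<d<3r/2$.

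Each time belongs to a bounded number of these annuli as $n$ varies. Also $\mathbb E|Y(\tau_1)|\le C$, by Lemma 5.2 and (6.1). With $b_n=2^{-n}/q(2^{-n},1)$, we conclude that $\sum_{n\ge1}b_n\le C$.

Apply this at scale $2^{-m}$ and use supermultiplicativity of $q$. The result is $\sum_{n>m}b_n\le Cb_m$ for every $m$. The tail sums, and hence $b_n$, decay geometrically. Scaling and (6.2) give the assertion. □

For any function $u$ on $D$, define
$$\|u\|_{z,r}=\sup_{\rho\ge r}\,(r/\rho)\operatorname{osc}_{B(z,\rho)}u .$$

LEMMA 6.4. *Let $u$ be $1$-harmonic in $\{d<1\}$, with $\|u\|_{0,1}\le1$. Suppose that $|u(z+\zeta)-u(z)|\le|\zeta|(1+|z|+|\zeta|)$ for $z\in D$ and $\zeta\in\Gamma$. Then, for some $\delta\in(0,1-\nu]$,*
$$\|u\|_{0,r}\le Cr^\delta q(r,1),\qquad 0<r\le1.$$

PROOF. Assume $u(0)=0$. Let $\bar u(z)$ be the value of $u$ at the projection of $z$ on $\Gamma^\perp$. This function is invariant and vanishes on $\Gamma$. By (6.1), for $|z|\le\rho\le1$ and a suitable solution from $z$,

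$$u(z)=\mathbb E\bar u(Z(\sigma))+O(\rho),\qquad\sigma=\tau_\rho\ \text{ or }\ \sigma=\tau_\rho\wedge\tau_0.\tag{6.4}$$

Put $h(z)=\mathbb P_z\{\tau_1<\tau_0\}$ and $\rho_i=C_0^{-i}$. Let $M_i$ and $m_i$ be the supremum and infimum of $\bar u/h$ on $\{d=\rho_i\}$. The function
$$v(z)=\mathbb E_z[\bar u(Z(\tau_{\rho_i}));\tau_{\rho_i}<\tau_0]$$
is invariant and harmonic in $\{0<d<\rho_i\}$, and $m_ih\le v\le M_ih$. Apply Lemma 6.2 to $h$, $M_ih-v$ and $v-m_ih$. It shows that $v/h$ oscillates by at most $(1-c)(M_i-m_i)$ on $\{d=\rho_{i+1}\}$. On that set, $\bar u=v+O(\rho_i)$ by (6.4), and $h\ge c\rho_i^\nu$. Thus
$$M_{i+1}-m_{i+1}\le(1-c)(M_i-m_i)+C\rho_i^{1-\nu}.$$

Next, (6.4) with $z=0$ and $\sigma=\tau_{\rho_i}$ gives $m_i\le C\rho_i^{1-\nu}$ and $M_i\ge-C\rho_i^{1-\nu}$. Hence $|M_i|+|m_i|\le C\rho_i^\delta$ for some $\delta\in(0,1-\nu]$. Using (6.4) and Lemma 6.2 once more, we obtain
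$$\operatorname{osc}_{B(0,\rho)}u\le C\rho^\delta q(\rho,1),$$
first for $\rho=\rho_i$ and then, by Lemma 6.3, for all $\rho\le1$.

For $r\le\rho\le1$, Lemma 6.3 gives $q(\rho,1)\le C(\rho/r)^\nu q(r,1)$. So $(r/\rho)\operatorname{osc}_{B(0,\rho)}u\le Cr^\delta q(r,1)$. For $\rho\ge1$, the same quantity is at most $r\le Cr^{1-\nu}q(r,1)$. □

6.3. *Removing an edge.* We return to a general chart.

PROPOSITION 6.5. *There is $\theta\in(0,1)$ with the following property. Let $\Gamma$ be a closed set lying in two faces. Let $z^0\in\Gamma$, and suppose $\mathcal N\subset\Gamma$ near $z^0$. Then $z^0\notin\mathcal N$ under either of the following conditions.*

(a) *$\Gamma$ is a translate of a subspace which leaves $D$ and its faces invariant.*

(b) *For every $\eta>0$ there is a set of "good" positive integers, whose complement has upper density less than $\eta$, with the following property. Every sequence of good integers $i_n\to\infty$ has a subsequence for which there are a well posed chart $\Lambda_0$ and a subspace $\Gamma_0$ leaving its domain and faces invariant. For all $z_n\in\Gamma$ with $z_n\to z^0$, the magnifications about $z_n$ at scale $\theta^{i_n}$ converge to $\Lambda_0$, and $\theta^{-i_n}(\Gamma-z_n)\to\Gamma_0$ locally in the Hausdorff sense.*

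PROOF. *Step 1: a sufficient condition.* Let $O$ be a relatively open neighborhood of $z^0$ with $\mathcal N\cap O\subset\Gamma$, and let $\tau$ be its exit time. For $\mu>0$ and a bounded Lipschitz function $f\ge0$, put
$$U(z)=\inf\mathbb E\int_0^\tau e^{-\mu t}f(Z(t))\,dt,$$
where the infimum is over all solutions from $z$.

The laws of these solutions form a compact set with closed graph in $z$, and the functional is lower semicontinuous. So the infimum is attained, and there is a Borel choice of minimizers ([3], Proposition 7.33). Conditioning and concatenation, as in [18], Section 12.2, show that under a minimizer
$$M(t)=\int_0^{t\wedge\tau}e^{-\mu s}f(Z(s))\,ds+e^{-\mu(t\wedge\tau)}U(Z(t\wedge\tau))$$
satisfies $\mathbb EM(\sigma)=U(z)$ for all bounded stopping times $\sigma$. In particular, a positive multiple of $U$ is $1$-harmonic in $O$. Constants may now depend on $f$, $\mu$ and $O$.

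Take any solution from $z$ and a compact neighborhood $O'\subset O$ of $z$. Let $\sigma$ be the minimum of a fixed time and the exit time from the interior of $O'$. Split $[0,\sigma]$ into passages from $\Gamma$ to $\{d=r\}$ and the intervening periods. Uniqueness holds in $O\setminus\Gamma$, so the intervening periods contribute nothing to $\mathbb EM(\sigma)-U(z)$. By (6.1), a passage starting at $z'$ contributes at most $C(\|U\|_{z',r}+r^2)$ in conditional mean.

Let $\pi(r)$ be a lower bound for the probability of leaving $O$ before hitting $\Gamma$, starting in $O\cap\{d=r\}$. The expected number of passages is at most $1+1/\pi(r)$. Suppose that, for every $O'$,

$$\liminf_{r\to0}\ \pi(r)^{-1}\sup_{z'\in\Gamma\cap O'}\big(\|U\|_{z',r}+r^2\big)=0.\tag{6.5}$$

Then $\mathbb EM(\sigma)=U(z)$. Since $U\ge0$, letting $\sigma\uparrow\tau$ shows that every solution attains the infimum. As $\mu$ and $f$ are arbitrary, the one-dimensional distributions of the process killed at $\tau$ are unique for each starting point. Conditioning then determines its finite-dimensional distributions, so uniqueness holds in $O$. It remains to prove (6.5).

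*Step 2: condition* (a). The set $\mathcal N$ is invariant, so we may take $O=\{d<\varepsilon\}$. Translating solutions shows that $U$ is Lipschitz along $\Gamma$. Lemmas 6.3 and 6.4, applied at scale $\varepsilon$, give (6.5) with $\pi(r)=q(r,\varepsilon)$.

*Step 3: condition* (b). Put $r_i=\theta^i$, and let $O$ be the relatively open ball of radius $\varepsilon$ about $z^0$. Let $q_i$ be the infimum of $\mathbb P\{\tau_{r_i}<\tau_0\}$ over all solutions starting in $O\cap\{d=r_{i+1}\}$. For a function $u$ and $z\in\Gamma\cap O$, write $A_i=\|u\|_{z,r_i}+r_i$. We claim that for small $\varepsilon$ and all good $i\ge1/\varepsilon$,

$$A_{i+1}\le\tfrac12q_iA_i\tag{6.6}$$

whenever $u$ is bounded and is $1$-harmonic within distance $r_i/\varepsilon$ of $z$.

Otherwise there are counterexamples $u_n,z_n,i_n$ with $\varepsilon_n\to0$. Pass to the subsequence in (b), and consider the functions
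$$\big(u_n(z_n+r_{i_n}\,\cdot\,)-u_n(z_n)\big)/A_{i_n}.$$
They have $\|\cdot\|_{0,1}\le1$, and they are $r_{i_n}$-harmonic in balls whose radii tend to infinity. By (6.3), a subsequence converges locally uniformly, in chart coordinates, to a function $u$ with $\|u\|_{0,1}\le1$. The associated solutions converge, and Lemma 5.2 provides uniform integrability. So $u(Z)$ is a martingale for the unique solution for $\Lambda_0$ from each point.

Let $Z$ be this solution from $z$, and let $\zeta\in\Gamma_0$ with $|\zeta|\le1$. On $[0,1]$, the process $Z(t)+(1-t)\zeta$ satisfies (3.3) from $z+\zeta$, with $X(t)-t\zeta$ in place of $X(t)$. Let $\mathcal E$ be the Cameron–Martin density which removes this drift. Uniqueness gives $u(z+\zeta)=\mathbb E[\mathcal E\,u(Z(1))]$. By the Cauchy–Schwarz inequality,
$$|u(z+\zeta)-u(z)|\le C|\zeta|(1+|z|).$$
Hence Lemma 6.4 applies to a fixed multiple of $u$. Let $q^0$ refer to $\Lambda_0$. By Lemmas 6.3 and 6.4 and (6.2),
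$$\limsup_n A_{i_n+1}/A_{i_n}\le2\|u\|_{0,\theta}+2\theta\le C_2\theta^\delta q^0(\theta,2),$$
where $C_2$ depends only on $J,L,\Sigma$.

Now take starting points and solutions which nearly attain $q_{i_n}$, and magnify about the nearest points of $\Gamma$. By (b), the limiting chart is again $\Lambda_0$. A path which reaches distance $2$ before hitting $\Gamma_0$ has a neighborhood of paths which reach distance $1$ before hitting the magnified $\Gamma$, for large $n$. Thus $\liminf q_{i_n}\ge q^0(\theta,2)$. Choosing $\theta$ with $C_2\theta^\delta<1/2$ gives a contradiction and proves (6.6).

For every $i$ we have $A_{i+1}\le A_i$, and $q_i\ge c_0$ by (6.2), with $c_0$ independent of $\eta$. Choose $\eta$ so that $2^{-(1-\eta)}c_0^{-\eta}<1$. Apply (6.6) to a multiple of $U$, starting from an index $i_1$ which depends on $O'$. Then
$$A_n\Big/\prod_{i_1\le i<n}q_i\to0\qquad\text{uniformly on }\Gamma\cap O'.$$
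By (6.2) we may take $\pi(r_n)=c\prod_{i_1\le i<n}q_i$, with $c$ independent of $n$. This proves (6.5). □

**7. Magnifying the frontier equations.** We now place the chart of the network in a class which is closed under the magnifications required in (b). It is convenient to use $x=-F$ and to regard $\Phi$ and $\Psi$ as the linear maps of $a$ given by (3.1). Derivatives of convex functions are right derivatives unless otherwise indicated. Constants may depend on the system under discussion.

A *frontier system* consists of a partition of the stations into groups and, for each step $p$, a set $T_p$ and a function $h_p$. Each $T_p$ is either empty or contained in one group, and the $T_p$ cover all stations. For $T_p\neq\varnothing$, the function $h_p:[-\infty,\infty)\to[-\infty,\infty]$ is continuous, nondecreasing and convex. It is finite on some interval $(-\infty,b_p)$, $b_p\le\infty$, and unbounded above there. If $h_p(-\infty)$ is finite, we require that

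$$h_p'\ge c\,\big(h_p-h_p(-\infty)\big)^C\qquad\text{wherever }h_p-h_p(-\infty)\text{ is small}.\tag{7.1}$$

The *states* are the finite vectors of the form
$$a_p(x)=\max_{j\in T_p}h_p(x_j),\qquad x\in[-\infty,\infty)^J,$$
with $a_p=0$ if $T_p=\varnothing$. Finally, we require that $\Phi$ map the states bijectively onto some $E_S$, with a Lipschitz inverse, and that $\Psi\circ\Phi^{-1}$ be a chart having solutions from each point. We identify a state with its image in $D$.

A group is *flat* if all its functions $h_p$ are affine. Adding a constant to the coordinates of a flat group translates the states. This translation preserves $D$ and its faces.

7.1. *Clusters.* Let $h_p^{-1}(s)=\sup\{x:h_p(x)\le s\}$. This function is continuous on the finite values of $h_p$. Let $x_p^*$ be the largest point of $[-\infty,\infty)$ at which $h_p=h_p(-\infty)$. Every state $a$ has a largest representative,
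$$x_j(a)=\min_{p:\,j\in T_p}h_p^{-1}(a_p),$$
which depends continuously on $a$.

Fix a state $z^0$ with largest representative $x^0$. A *cluster* is a maximal set of stations in one group with a common value of $x^0_j$, called its *level*. It is *pinned* if its level is $-\infty$, one of the $x_p^*$ of its group, or a point of nondifferentiability of one of the group's functions. Otherwise it is *free*. Every cluster of a flat group is free.

Let $T_p^0$ be the set of $j\in T_p$ at which $x^0_j$ is largest. It lies in one cluster. Call $p$ *old* if the level of that cluster exceeds $x_p^*$, and *new* if it equals $x_p^*$. For the remaining steps, $a_p$ is constant near $x^0$. For old and new steps,

$$a_p(x)=\max_{j\in T_p^0}h_p(x_j)\qquad\text{for }x\text{ near }x^0.\tag{7.2}$$

Because $x^0$ is the largest representative, every station belongs to $T_p^0$ for some old or new $p$.

Let $\Gamma$ be the set of states obtained from $x^0$ by varying the level of each free cluster in a small closed interval. All old or new steps of a free cluster are old, so these levels are bi-Lipschitz coordinates on $\Gamma$.

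LEMMA 7.1. *For each $\eta>0$ there is a set of good integers, whose complement has upper density less than $\eta$, such that the following holds. Every sequence of good $i_n\to\infty$ has a subsequence along which the magnifications at scale $r_n=\theta^{i_n}$, about any $z_n\in\Gamma$ with $z_n\to z^0$, converge to the chart of a frontier system. This system does not depend on $(z_n)$. Each free cluster is one of its flat groups, and the magnifications of $\Gamma$ converge to the subspace of translations of these groups. Near $z^0$, the set $\Gamma$ lies in every face containing $z^0$.*

PROOF. *Step 1: good scales.* Subtract constants so that $h_p(-\infty)=0$ for new $p$. Let $P$ be a set of one or two new steps of the same cluster. Let $D_P(s)$ be the derivative of $\sum_{p\in P}h_p$ at the point where this sum equals $s$. Then $D_P$ is nondecreasing, and $cs^C\le D_P(s)\le C$ for small $s$, by (7.1).

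For large $i$, put
$$b_i=\sum_P\log\frac{D_P(\theta^i)}{D_P(\theta^{i+1})}\ge0,$$
and put $b_i=0$ for the other integers. Then $\sum_{i\le n}b_i\le Cn$. Call $i$ good if $\sum_{|i'-i|\le m}b_{i'}\le B(m+1)$ for all $m\ge0$. By the discrete Hardy–Littlewood maximal inequality, the other integers have upper density $O(1/B)$ for large $B$. Fix $B$ so that this is less than $\eta$. Along good scales, for each $s>0$ and all large $n$,

$$c\,(s\wedge1)^C\le D_P(sr_n)/D_P(r_n)\le C\,(s\vee1)^C.\tag{7.3}$$

*Step 2: tiers.* Fix a cluster with level $x_c$ at $z^0$ and level $x_c^n$ at $z_n$. For its old and new steps, put
$$g_p^n(x)=\big(h_p(x)-h_p(x_c^n)\big)/r_n.$$
We divide these steps into ordered *tiers*. Each tier will have an affine coordinate $\xi$ for $x$, depending on $n$, in which its functions $g_p^n$ converge.

If the cluster has an old step, the first tier consists of the steps with $h_p'(x_c)>0$. In the coordinate $x=x_c^n+r_n\xi$,
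$$g_p^n\to h_p'(x_c)\,\xi^+-h_p'(x_c-)\,\xi^-.$$
Here we use that $x^n_c=x_c$ for a pinned cluster, and that the derivatives are continuous at $x_c$ for a free one. The other steps of the cluster have $g_p^n\to0$ in this coordinate. A free cluster has only this tier, and its limits are linear.

All the remaining steps are new. For such a step, use the coordinate
$$x=h_p^{-1}(r_n)+\xi\,r_n/D_{\{p\}}(r_n).$$
By (7.3), along a subsequence the inverses of $g_p^n$ converge locally uniformly on $(0,\infty)$ to a strictly increasing concave function. So $g_p^n$ converges pointwise to a function of the kind allowed in a frontier system. The limit vanishes at $-\infty$, and it satisfies (7.1) because of (7.3).

Let $I_p^n(A)=h_p^{-1}[r_n/A,Ar_n]$. After passing to a subsequence, any two of these steps satisfy one of two alternatives. Either their intervals meet for some $A$ and all large $n$, in which case we say that they *overlap*. Or, for every $A$, the intervals are eventually disjoint and in a fixed order.

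Overlapping steps $p,p'$ have comparable derivatives at a common point $x_n$ of their intervals. To see this, suppose $h_{p'}'(x_n)=o(h_p'(x_n))$. Let $x_n'<x_n$ be the point where $h_p+h_{p'}=\varepsilon r_n$. By (7.3) for $P=\{p,p'\}$, we have $x_n-x_n'=O(r_n/h_p'(x_n))$. Convexity then gives $h_{p'}(x_n)\le\varepsilon r_n+o(r_n)$, which is false when $\varepsilon<1/A$.

Together with (7.3) for single steps, this shows that the coordinates of overlapping steps differ by affine maps which, along a subsequence, have a nondegenerate limit. Take the connected components of the overlap relation as the remaining tiers, and use one coordinate in each. These tiers are linearly ordered by the positions of their intervals. In all cases,

$$g_p^n(x_n)\le C\ \text{ and $p'$ is in a later tier than }p\quad\Longrightarrow\quad g_{p'}^n(x_n)\to0.\tag{7.4}$$

*Step 3: the limiting system.* Assign station $j$ to the earliest tier containing a step $p$ with $j\in T_p^0$. The stations assigned to one tier form a group. Let $\hat T_p$ consist of the stations of $T_p^0$ assigned to the tier of $p$, and let $\hat h_p$ be the limit of $g_p^n$. Put $\hat T_p=\varnothing$ for steps which are neither old nor new. Write $\hat a(\xi)$ for the resulting states. These data do not depend on $(z_n)$.

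Take $\xi\in\mathbb R^J$ with $\hat a(\xi)$ finite. Let $x_j^n$ be the point with coordinate $\xi_j$ in the tier of $j$. Then $x^n\to x^0$. For a tier of new steps at a finite level, this uses the convexity bound $r_n/D_{\{p\}}(r_n)\le h_p^{-1}(r_n)-x_c\to0$. By (7.2) and (7.4), the magnified states $a(x^n)$ converge to $\hat a(\xi)$. Stations of earlier tiers contribute $0$ to the maximum, which is harmless because $\hat h_p\ge0$ for new $p$. Coordinates $\xi_j=-\infty$ are reached by continuity.

Conversely, take states within $O(r_n)$ of $z_n$. Their largest representatives converge to $x^0$. Their tier coordinates are bounded above, since each $\hat h_p$ tends to infinity. Along a subsequence these coordinates converge to some $\xi\in[-\infty,\infty)^J$. The magnified states then converge to $\hat a(\xi)$, by (7.2), (7.4) and monotonicity. Thus the magnified sets of states converge to $\{\hat a(\xi)\}$, whatever the centers $z_n$.

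Suppose $w_j=0$ at $z^0$, with $j\in S$, but $w_j(z_n)>0$ for some $z_n\in\Gamma$ tending to $z^0$. Choose good scales with $r_n=o(w_j(z_n))$. The limit about $z_n$ contains states with $\Phi_j<0$, and the limit about $z^0$ does not. This is a contradiction, so $\Gamma$ lies in the faces through $z^0$ near that point.

The magnified charts therefore have a common set of definition on each ball, for large $n$. Since $\Phi^{-1}$ is uniformly Lipschitz, they converge to the chart of the limiting system. Finally, on $\Gamma$ each $a_p$ is either constant or equal to $h_p$ evaluated at a free level. Continuity of $h_p'$ at those levels gives the stated limit of $\Gamma$. □

PROPOSITION 7.2. *The chart of every frontier system is well posed.*

PROOF. We use downward induction on the number of flat groups, which is at most $J$. Suppose $\mathcal N\ne\varnothing$. Define the *type* of a state to be its partition into clusters, together with the list of its pinned clusters and their levels. There are countably many types.

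By Baire's theorem, the points of $\mathcal N$ of some one type are dense in a nonempty relatively open part of $\mathcal N$. Let $z^0$ be such a point in that part. Equalities between coordinates of $x(a)$, and prescribed values of coordinates, persist under limits. Hence $\mathcal N\subset\Gamma$ near $z^0$. The point $z^0$ lies on two faces. By Lemma 7.1, so does $\Gamma$, after shrinking it.

There are at least as many free clusters at $z^0$ as flat groups. If the numbers are equal, the free clusters are exactly the flat groups. Then $\Gamma$ agrees near $z^0$ with a translate of an invariance subspace, and Proposition 6.5(a) applies. If there are more free clusters, the limits in Lemma 7.1 have more flat groups. They are well posed by induction, and Proposition 6.5(b) applies. In either case $z^0\notin\mathcal N$, a contradiction. □

**8. Proofs of the main results.**

PROOF OF THEOREM 3.1. By (3.2),
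$$\mathcal Q_p[w](y,\infty)=\lambda_p\big(a_p\wedge H_p(y)-a_{p^-}\wedge H_p(y)\big).$$
This is Lipschitz in $w$, uniformly in $y$, by Lemma 5.1. Proposition 4.1 therefore gives the asserted approximations on $[0,\tau_n]$. Lemma 5.2 then yields
$$\sup_{t\le\tau_n}|\widehat Z^{(n)}(t)|\le C\sup_{t\le T}|\widehat X^{(n)}(t)|+o(1),$$
with $C$ independent of $\bar z$. So $\limsup_n\mathbb P\{\tau_n<T\}\to0$ as $\bar z\to\infty$, and the approximations hold on $[0,T]$.

Applied to short intervals, Lemma 5.2 gives tightness with continuous limits. Any limit satisfies $Z=X+Y=\Lambda(W)$ and $\int W_j\,dY_j=0$.

The history up to time $nt$ depends only on the customers who have arrived by then. Starting from the next arrival in each class, the input is independent of that history. The residual interarrival times are $o(\sqrt n)$ in probability. Hence the increments of $X$ after $t$ are independent of the past of $(Z,X)$, and $(Z,X)$ is a solution. □

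PROOF OF THEOREM 3.2. By Girsanov's theorem on path space, it suffices to prove existence and uniqueness with zero drift. Theorem 3.1 provides a solution from $0$. By Lemma 6.1 and the connectedness of the interior of $D$, this solution visits every interior ball with positive probability. Conditioning produces solutions from a dense set of points, and Lemma 5.2 produces solutions from all points.

The network is a frontier system with one group and $h_p(x)=H_p(-x)$. Only (7.1) remains to be checked. Let $V$ have distribution $G_k$, and fix $y_0<y_k^*$. For $y\ge y_0$, Hölder's inequality gives
$$H_k(y)=\mathbb E(V-y)^+\le\|(V-y_0)^+\|_{1+\delta}\,(1-G_k(y))^{\delta/(1+\delta)},$$
which implies (7.1).

Proposition 7.2 and Section 6.1 now give uniqueness in law of $(Z,X)$. Theorem 3.1 and the continuous mapping theorem give the convergence. □

PROOF OF COROLLARY 3.3. Lead times bounded above satisfy the moment condition, so the workloads converge. The centered and scaled arrivals of class $k$ at a station equal its centered and scaled external arrivals, minus its scaled upstream queue lengths. It therefore suffices to identify the joint law of $Z$ and the limit $A^*$ of the external arrivals.

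As in the proof of Theorem 3.1, $(X,A^*)$ is a Brownian motion in the joint filtration of any limit point. Write $A^*(t)$ as a linear function of $X(t)+\gamma t$ plus a Brownian motion $B(t)$ uncorrelated with $X$. Tilt the measure by the exponential martingale of $\int\varphi\,dB$, where $\varphi$ is a deterministic step function. Then $(Z,X)$ is still a solution, so its law is unchanged. Hence $B$ is independent of $(Z,X)$, and the joint law is determined. □

**9. A three station example.** We prove Theorem 3.4. The mechanism is the repeated amplification of a small push between two faces. It is familiar from Mandelbaum's example of nonuniqueness for the Skorokhod problem; see [2].

9.1. *The network.* All interarrival times equal $1$, and all service times are deterministic. Put $a=1/20$, $b=1/2$, $e=1/4$ and $h=1/2000$, and let $|\varepsilon|\le1/2$. The five classes are as follows.

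| Class | Route | Limiting service times |
|---|---|---|
| 1 | 1, 2 | $a,\ b$ |
| 2 | 2, 1 | $a,\ b$ |
| 3 | 3, 1 | $1/2,\ (1+\varepsilon)e$ |
| 4 | 3, 2 | $1/2,\ (1+\varepsilon)e$ |
| 5 | 1, 2 | $1-a-b-(1+\varepsilon)e$ at both steps |

Adjust the service times by $O(n^{-1/2})$ so that $\gamma_3=-1$ and $\gamma_1=\gamma_2=-e(21h+1+\varepsilon)$. Class 5 has lead time zero.

Let $t_i=(20/21)^i$ and $z_i=22eht_i$. Let $\chi$ be piecewise linear with $\chi(t_i)=(-1)^iht_i$, so that $|\chi'|=41h$. Let $\psi$ vanish except on the intervals of length $2^{3-i}$ starting at $z_i/(a+b)$, for all large $i$. On these, its graph is a tent with slopes $\pm1/2$, pointing down for even $i$ and up for odd $i$.

We choose the other lead-time distributions so that, as $y$ increases, $(H_1,H_2)$ and $(H_3,H_4)$ trace the curves
$$(s+\psi(s),\,s-\psi(s))\quad\text{and}\quad(s+\chi(s),\,s-\chi(s))$$
from $s=1$ toward $s=0$. Traverse the successive linear pieces at speeds which start at $1/2$ and decrease geometrically. Use the ratio $1/3$ for the first curve and $(1-41h)/(1+41h)$ for the second. Then each $-H_k'$ is nonincreasing and at most one, so it defines $1-G_k$. Summing geometric series shows that $y_3^*=y_4^*<\infty$ and $y_1^*=y_2^*=\infty$. It also shows that $G_1$ and $G_2$ have a moment of order greater than one.

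9.2. *The limiting equations.* Consider any solution of (3.3) from $0$. By Lemma 5.2, $Z(t)=O(t)$, uniformly in $\varepsilon$. For small $t$, the frontiers $F_1$ and $F_2$ are therefore so large that classes 3, 4 and 5 do not wait at stations 1 and 2. Also $Z_3(t)=t$, so $H_3(F_3)=t+\chi(t)$ and $H_4(F_3)=t-\chi(t)$. Subtracting these contributions from $Z_1$ and $Z_2$ gives
$$\xi_1+Y_1=aH_1(F_1)+bH_2(F_1\wedge F_2),\qquad \xi_2+Y_2=aH_2(F_2)+bH_1(F_1\wedge F_2),$$
where
$$\xi_1=e\big(21ht-(1+\varepsilon)\chi\big),\qquad\xi_2=e\big(21ht+(1+\varepsilon)\chi\big).$$

Define increasing functions by $g_1(aH_2+bH_1)=bH_2$ and $g_2(aH_1+bH_2)=bH_1$. Then $\xi_1+Y_1\ge g_1(\xi_2+Y_2)$, with equality exactly when $W_1=0$, and symmetrically for station 2. Consequently

$$Y_1(t)=\sup_{s\le t}\big[g_1(\xi_2+Y_2)-\xi_1\big]^+(s),\qquad Y_2(t)=\sup_{s\le t}\big[g_2(\xi_1+Y_1)-\xi_2\big]^+(s).\tag{9.1}$$

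Let $\vartheta=10/11$. We have $g_1(z)=\vartheta z+o(z)$ as $z\to0$. The function $g_1$ exceeds $\vartheta z$ only on intervals $(z_i,z_i+O(2^{-i}))$ with $i$ even, and there by $O(2^{-i})$. For even $i$, $g_1(z_i)=\vartheta z_i$, and $g_1$ has slope $30/13>2$ on $[z_i,z_i+2^{-i}]$. The same statements hold for $g_2$ with $i$ odd. Fix a large even $i_0$, independent of $\varepsilon$.

*The case $\varepsilon>0$.* Let $y_i$ be $Y_1(t_i)$ for even $i$ and $Y_2(t_i)$ for odd $i$. Evaluating (9.1) at $t_i$ gives
$$y_i\ge2\min(y_{i+1},2^{-i})+\varepsilon eht_i,\qquad i\ge i_0.$$
The last term exceeds $2^{1-i}$ for all sufficiently large $i$. By downward induction, $Y_1(t_{i_0})\ge2^{1-i_0}$.

*The case $\varepsilon<0$.* Here
$$\xi_1-\vartheta\xi_2=\tfrac{21}{11}e\big(ht-(1+\varepsilon)\chi\big)\ge c|\varepsilon|t,$$
and symmetrically. For sufficiently small $t$, (9.1) therefore gives $Y_1\le\vartheta'Y_2$ and $Y_2\le\vartheta'Y_1$ with some $\vartheta'<1$. So $Y_1=Y_2=0$ initially.

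We check that $\xi_1>g_1(\xi_2)$ on $(0,t_{i_0}]$. A failure would require $z_i<\xi_2(t)<z_i+O(2^{-i})$ and $\xi_1-\vartheta\xi_2=O(2^{-i})$ for some even $i$. These conditions force $t=t_i+O(2^{-i})$. But near $t_i$ we have $\xi_2\le e(21ht+\chi)\le z_i$, since the middle function has a local maximum at $t_i$. The symmetric inequality holds in the same way. Thus $Y_1(t_{i_0})=0$.

PROOF OF THEOREM 3.4. For each fixed $\varepsilon$, Theorem 3.1 shows that all limit points satisfy the conclusions above. Choose $n_m\uparrow\infty$ rapidly. Use $\varepsilon=(-1)^m/(m+2)$ in system $n_m$, and $\varepsilon=0$ in all other systems. We can arrange that, with probability tending to one, $\widehat Y_1^{(n_m)}(t_{i_0})>2^{-i_0}$ for even $m$ and $\widehat Y_1^{(n_m)}(t_{i_0})<2^{-i_0-1}$ for odd $m$.

The resulting sequence satisfies the assumptions of Section 2 with the parameters for $\varepsilon=0$, and $\widehat X^{(n)}$ has a deterministic limit. So $\widehat Z^{(n)}$ does not converge in law. By Theorem 3.1, neither does $\widehat W^{(n)}$. □
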